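# A short proof that critical graphs with small minimum degree and large maximum degree are overfull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Chen, Jing and Shan proved that a Δ-critical graph of order $n$ and minimum degree $\delta$ is overfull if $\Delta-7\delta/4\ge(3n-17)/4$. We give a short proof under the weaker hypothesis $\Delta-\delta\ge(2n-8)/3$. The proof uses only Kempe changes and counting, and relies on no earlier theorem.

## 1. Introduction

Graphs are finite and simple, except for one auxiliary edge introduced in Section 2. A *$k$-colouring* is a proper edge colouring from a set of $k$ colours. A graph $G$ of order $n$ and maximum degree $\Delta$ is *Δ-critical* if it is not Δ-colourable but all its proper subgraphs are. It is *overfull* if $|E(G)|>\Delta\lfloor n/2\rfloor$. A Δ-critical graph has minimum degree $\delta\ge2$, since a pendant edge can always be coloured last.

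### Previous results

The Overfull Conjecture of Chetwynd and Hilton [7] says that every Δ-critical graph with $\Delta>n/3$ is overfull. They proved it for $\Delta\ge n-3$ [8]. Cao, Chen and Shan [2] proved it for $\delta=2$ and $\Delta\ge 3n/4$. For general $\delta$, each of the following conditions is known to suffice.

| Authors | Condition |
|---|---|
| Cao, Chen, Jing and Shan [1] | $4\Delta\ge 3n+7\delta-17$ |
| Qi, Ge and Feng [9] | $3\Delta\ge 2n+5\delta-7$ |
| Chen and Cao [6] | $3\Delta\ge 2n+5\delta-12$ |

The proof in [1] uses Vizing's Adjacency Lemma, multifans, Kierstead paths on four and five vertices, lemmas on forks, short-kites and kites, and the theorem of [8]. The improvements [6, 9] also work with multifans and Kierstead paths. The stronger one, [6], follows the scheme of [1] and adds a theorem on short brooms, proved by a long case analysis.

For sufficiently large $n$, much more is known. After work of Shan [10] and of Chen, McDonald and Shan [5], Chen, Folz and Shan [4] proved the conjecture for all sufficiently large graphs. These proofs are long and do not cover all $n$.

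### What is new

**Theorem.** *Let $G$ be a Δ-critical graph of order $n$ and minimum degree $\delta$. If $3\Delta\ge 2n+3\delta-8$, then $G$ is overfull.*

With $D=\Delta-\delta+2$, the hypothesis reads $D\ge\frac23(n-1)$. The hypothesis of [1] gives
$$4D\ge 3n+3\delta-9\ge 3(n-1),$$
so the Theorem contains the main theorem of [1] for every $n$. Our bound equals that of [6] when $\delta=2$ and improves it when $\delta\ge3$.

The main contribution is the proof, which rests on three ideas.

1. Deleting $\delta-2$ colour classes reduces the problem to a graph with a vertex $a$ of degree two.
2. In that graph, the colours at the two neighbours $b,c$ of $a$ can be permuted at will. This replaces the long sequences of preparatory Kempe changes in [1].
3. If $u\ne a$ is a common neighbour of $b$ and $c$, then *every* neighbour of $u$ has maximum degree (Lemma 2). This one lemma, with its consequence Lemma 3, replaces forks, kites and brooms.

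The idea of looking at such a vertex $u$ comes from [1, 3]. The short-kite lemma of [3] allows one exceptional neighbour of $u$, and removing this exception is what eliminates the case analysis. Lemma 1 below is a special case of standard facts on fans and Kierstead paths [11, Theorems 2.1 and 3.3]. We reprove it in a few lines.

### Conventions

A vertex *misses* a colour if no edge at that vertex has the colour. An *$(i,j)$-chain* is a component of the subgraph formed by the edges coloured $i$ or $j$. It is a cycle or a path, and in the latter case we call it an *$(i,j)$-path*. The ends of the $(i,j)$-paths are the vertices that miss exactly one of $i,j$. *Swapping* a chain exchanges its two colours. This gives another colouring and changes the missing colours only at the ends of the chain.

We use the following obvious fact twice.

**(R)** If a graph is not $k$-colourable, then deleting $r$ matchings leaves a graph that is not $(k-r)$-colourable.

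## 2. A vertex of degree two

A *$D$-obstruction* is a graph $H$ of maximum degree at most $D$, with a distinguished vertex $a$ of degree two, such that $H-a$ is $D$-colourable but $H$ is not. It need not be connected or critical. Throughout this section, $H$ is a $D$-obstruction and $b,c$ are the neighbours of $a$. A vertex is *full* if it has degree $D$ in $H$.

In any $D$-colouring of $H-a$, each of $b,c$ misses a colour. We cannot choose different missing colours at $b$ and $c$, since we could then colour $ab$ and $ac$. So $b$ and $c$ are full and miss the same single colour.

Let $H^*$ be $H-a$ with a new edge $e$ joining $b$ and $c$, possibly parallel to an existing edge. Then $H^*$ is $D$-colourable, and its vertices have the same degrees as in $H$.

**(C)** In every $D$-colouring of $H^*$, every chain through $e$ is a cycle.

Otherwise, delete $e$ and swap the part of the chain that contains $b$. Then $b$ and $c$ miss different colours in $H-a$, which is impossible.

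If $e$ has colour $i$, to *turn $e$ to $j$* means to swap the $(i,j)$-chain through $e$, doing nothing if $j=i$. By (C), this turn leaves every $(i,j)$-path untouched, and **it changes the missing colours at no vertex of $H^*$**. On the edges at $b$ and $c$, it acts as the transposition $(i\ j)$. For distinct $i,j,k$, turning $e$ to $j$, then to $k$, then back to $i$ acts on these edges as $(j\ k)$. Since transpositions generate all permutations, we obtain:

**(P)** Let $S$ be a set of colours containing the colour of $e$. A sequence of turns can apply any permutation of $S$ to the edges at $b$ and $c$, without changing any edge whose colour is outside $S$.

In the next three proofs we start from any $D$-colouring of $H^*$.

**Lemma 1.** *In $H^*$, every neighbour of $b$ or $c$ is full, and every neighbour of such a vertex has degree at least $D-1$.*

*Proof.* By symmetry, consider $b$. If a neighbour $v$ of $b$ misses a colour, turn $e$ to that colour. The chain through $e$ and $bv$ then ends at $v$, contrary to (C).

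Now let $buv$ be a path and suppose that $v$ misses two colours, $0$ and $1$. By the first part, $u\ne c$. Use (P) to give $e$ colour $0$ and $bu$ colour $1$. Let $j$ be the colour of $uv$, and turn $e$ to $j$. The edge $uv$ lies on a $(0,j)$-path, so it keeps its colour. Now the $(1,j)$-chain through $e,bu,uv$ ends at $v$, contrary to (C). ∎

**Lemma 2.** *If $u\ne a$ is a common neighbour of $b$ and $c$, then every neighbour of $u$ is full.*

*Proof.* Suppose that a neighbour $x$ of $u$ is not full. By Lemma 1, $u$ is full and $x$ misses exactly one colour, say $3$. Turn $e$ to $3$. The edges $ux,ub,uc$ now have distinct colours other than $3$; call them $0,1,2$, respectively. Turn $e$ to $0$. Since $ux$ lies on a $(0,3)$-path, these three edges keep their colours.

Delete $e,ub,uc,ux$. We describe a colouring of the remaining graph by listing the sets of colours missing at $(u,b,c,x)$. The present colouring is
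$$\varphi_1:\quad(012,\ 01,\ 02,\ 03).$$
We show that some colouring of this graph extends to the five edges $(ub,uc,ux,ab,ac)$. This colours $H$, a contradiction.

*Step 1.* In $\varphi_1$, consider the $(1,3)$-path starting at $x$. If it does not end at $u$, swapping it gives $(012,0p,02,01)$ with $p\in\{1,3\}$, which extends by $(0,2,1,p,0)$. So it ends at $u$. Swapping instead the $(1,3)$-path starting at $b$ therefore gives
$$\varphi_2:\quad(012,\ 03,\ 02,\ 03).$$

*Step 2.* In $\varphi_2$, consider the $(0,1)$-path starting at $x$. If it does not end at $b$, swapping it gives $(012,03,p2,13)$ with $p\in\{0,1\}$, which extends by $(0,2,1,3,p)$. So it ends at $b$. Swapping instead the $(0,1)$-path starting at $c$ therefore gives
$$\varphi_3:\quad(012,\ 03,\ 12,\ 03).$$

*Step 3.* In $\varphi_3$, consider the $(2,3)$-path starting at $b$. If it does not end at $u$, swapping it gives $(012,02,1p,0q)$ with $p,q\in\{2,3\}$, which extends by $(2,1,0,0,p)$. So it ends at $u$. The colourings $\varphi_2$ and $\varphi_3$ differ only in the colours $0$ and $1$, so this is also a $(2,3)$-path of $\varphi_2$. Swapping it *in $\varphi_2$* gives
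$$\varphi_4:\quad(013,\ 02,\ 02,\ 03).$$

*Step 4.* The vertices $b$ and $c$ now play symmetric roles, so we may assume that the $(1,2)$-path of $\varphi_4$ starting at $u$ does not end at $c$. Swapping it gives $(023,0p,02,03)$ with $p\in\{1,2\}$, which extends by $(0,2,3,p,0)$. ∎

**Lemma 3.** *Let $ust$ be a path in $H-\{a,b,c\}$, where $u$ is adjacent to both $b$ and $c$. Then $d(t)\ge2$ and $d(t)\ge D-3$.*

*Proof.* If $d(t)=1$, then $H-t$ is still a $D$-obstruction, because a pendant edge can be coloured last. The vertex $s$ is not full in $H-t$, contrary to Lemma 2.

Now suppose that $t$ misses four colours $0,1,2,3$. We use turns to put these colours on $us,ub,uc,e$. Throughout, $t$ continues to miss all four.

By (P), give $e$ colour $0$ and $ub$ colour $1$. If $us$ has a colour $j\notin\{0,1,2,3\}$, turn $e$ to $j$. Then $us$ either receives colour $0$ or keeps colour $j$. In the second case, $e,bu,us$ lie on one $(1,j)$-chain, and turning $e$ to $1$ gives $us$ colour $1$. So, after permuting the names $0,1,2,3$, we may assume that $us$ has colour $0$.

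If $e$ also has colour $0$, turn $e$ to the colour of $st$. This does not affect $us$, because the chain through $us$ and $st$ ends at $t$. Now $ub,uc,e$ have distinct nonzero colours. Apply (P), with $S$ the set of nonzero colours, to give them the colours $1,2,3$.

Call the present colour of $st$ colour $4$. Delete from $H$ the $D-5$ colour classes other than $0,\dots,4$. By (R), the result is a $5$-obstruction. It contains $ub,uc,us,st$, and $t$ has degree one in it. This contradicts the first paragraph. ∎

**Proposition 4.** *Let $H$ be a $D$-obstruction of order $n$, where $3D\ge 2n-2$. Then every vertex other than $a$ in the component of $a$ is full, and every vertex outside that component has degree at most $D/2-1$.*

*Proof.* The component of $a$ contains the full vertex $b$, so it has at least $D+1$ vertices. A vertex outside it therefore has degree at most $n-D-2\le D/2-1$.

Next, let $v\notin\{a,b,c\}$ be adjacent to neither $b$ nor $c$. The $n-4$ vertices outside $\{a,b,c,v\}$ include all neighbours of $v$ and at least $D-2$ neighbours of each of $b,c$. Since $2(D-2)+(D-1)>2(n-4)$,
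$$d(v)\ge D-1\quad\Longrightarrow\quad b,c,v\text{ have a common neighbour.}\tag{$*$}$$

Suppose that the first assertion fails. As $b$ and $c$ are full, $H-a$ has an edge $st$ with $s$ full and $t$ not full. By Lemma 1, $t$ is adjacent to neither $b$ nor $c$. So $(*)$ and Lemma 2 give $d(t)\le D-2$. By Lemma 1 again, no neighbour of $t$ is adjacent to $b$ or $c$. Hence
$$d(t)\le(n-4)-(D-2)\le D/2-1.$$
Moreover, $(*)$ applies to $s$ and gives a common neighbour $u$ of $b,c,s$. Adding the two inequalities of Lemma 3 for the path $ust$ gives $2d(t)\ge D-1$, a contradiction. ∎

## 3. Proof of the Theorem

Put $D=\Delta-\delta+2$, so that $3D\ge2n-2$. Choose a vertex $a$ of degree $\delta$, a neighbour $b$ of $a$, and a Δ-colouring $\varphi$ of $G-ab$. Let $A$ be the set of $D-1$ colours missing at $a$, and let $\beta$ be a colour missing at $b$. Then $\beta\notin A$, since $G$ is not Δ-colourable. Put $F=A\cup\{\beta\}$.

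Let $H_\varphi$ be the spanning subgraph of $G$ formed by $ab$ and all edges with colours in $F$. It has maximum degree at most $D$, the vertex $a$ has degree two in it, and $H_\varphi-a$ is $D$-colourable. By (R), $H_\varphi$ is a $D$-obstruction.

Let $X$ be the vertex set of the component of $a$ in $H_\varphi$. No edge with a colour in $F$ leaves $X$. By Proposition 4, the only vertex of $X$ that misses $\beta$ is $b$, and the only one that misses a colour of $A$ is $a$. Thus $|X|$ is odd, and every colour of $F$ appears on $(|X|-1)/2$ edges of $G[X]$.

We claim that the same holds for every colour $\gamma\notin F$. Otherwise, the $\gamma$-edges of $G[X]$ leave at least three vertices of $X$ uncovered. Choose two of them, $s_1$ and $s_2$, different from $a$. If $s_i$ misses $\gamma$, put $t_i=s_i$. If not, let $s_it_i$ be its $\gamma$-edge, so that $t_i\notin X$.

By Proposition 4, at most $D/2-1$ colours of $A$ appear at any vertex outside $X$. Since $|A|=D-1$, some $\alpha\in A$ is missing at each $t_i$ that lies outside $X$. Now $a,t_1,t_2$ are distinct, and each misses exactly one of $\alpha,\gamma$. So one of $t_1,t_2$, say $t_1$, is an end of an $(\alpha,\gamma)$-path that avoids $a$.

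Swap this path to obtain a colouring $\psi$. The set of colours missing at $a$ is still $A$, and $b$ still misses $\beta$. Hence $H_\psi$, defined with the same set $F$, is also a $D$-obstruction. There are two possibilities.

* If $t_1=s_1$, then this vertex has degree $D-1$ in $H_\psi$.
* If $t_1\ne s_1$, then $s_1$ is still full in $H_\psi$, and it is adjacent there to $t_1$, which has degree at most $D/2$.

Both contradict Proposition 4 for $H_\psi$. This proves the claim.

Counting the uncoloured edge $ab$, the graph $G[X]$ has $\Delta(|X|-1)/2+1$ edges. As $|X|$ is odd, $G[X]$ is not Δ-colourable. Criticality gives $G[X]=G$, so $G$ is overfull. ∎
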